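\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{{\bf k}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{The Hilbert Functions of Generic Forms on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $P$ is a normal lattice polytope, then its toric ring $\kk[P]$ is a standard graded Cohen-Macaulay domain. Faug\`ere, Spaenlehauer, and Svartz conjectured that a quotient of $\kk[P]$ by generic forms has the Hilbert series given by Fr\"oberg's formula. We prove this in characteristic zero for every polygon $P$, and for any number of forms of any degrees. More generally, we extend Anick's theorem from $\kk[x,y,z]$ to every three-dimensional standard graded Cohen-Macaulay domain with $h$-vector $(1,c,g)$, $g \leq c$. We also show that the conjecture is false for polytopes of each dimension $n \geq 5$.
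\end{abstract}

\maketitle

\section{Introduction}

Let $R = \bigoplus_{a \geq 0} R_a$ be a standard graded algebra over a field $\kk$, with Hilbert series $\HS_R(T) = \sum_a (\dim_{\kk} R_a)T^a$. Let $I = (f_1,\ldots,f_r)$ be generated by generic forms of positive degrees $d_1,\ldots,d_r$. If multiplication by each $f_i$ has maximal rank modulo the preceding forms, then
\begin{equation} \label{formula}
\HS_{R/I}(T) = \left[ \HS_R(T) \prod_{i=1}^r (1-T^{d_i}) \right],
\end{equation}
where the brackets delete the first term with a non-positive coefficient and all later terms. In this paper we ask when (\ref{formula}) holds for the coordinate ring of a toric variety.

For a polynomial ring, (\ref{formula}) is Fr\"oberg's conjecture \cite{Fr1}. It was proved by Fr\"oberg in two variables and by Anick \cite{An} in three. In characteristic zero it holds for $n+1$ forms in $n$ variables by a theorem of Stanley \cite{St}. See \cite{HL,BDL} for results in low degrees, and \cite{Wa} for recent work in four variables.

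Systems of Laurent polynomials whose Newton polytopes are multiples of a normal lattice polytope $P$ lead instead to the toric ring $R = \kk[P]$. In order to estimate the cost of solving overdetermined systems of this kind, Faug\`ere, Spaenlehauer, and Svartz \cite{FSS} conjectured that (\ref{formula}) holds for every such ring. Segments are covered by Fr\"oberg's theorem, and multiples of the standard triangle by Anick's. To our knowledge the case of a general polygon has remained open. Rectangles are closely related to the bigraded conjectures for $\pr^1 \times \pr^1$ in \cite{BDS,Fr2,FL}.

We prove the conjecture for all polygons. The proof does not use the torus action. It applies to any standard graded Cohen-Macaulay (CM) domain with Hilbert series $(1+cT+gT^2)/(1-T)^3$ and $g \leq c$. We specialize $I$ to the ideal of a finite set of points $Z$ defined by a generic Hilbert-Burch matrix, whose column degrees are as nearly equal as possible. A first order deformation of the generators then gives a map from the first Koszul homology to the coordinate ring of $Z$. Because the points of $Z$ are in uniform position, this map can be put in block triangular form, and we deduce that it has maximal rank.

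In the last section we show that the conjecture is false in general. It already fails for seven linear forms on the blow-up of $\pr^5$ at a point, suitably embedded, and hence it fails in every dimension $n \geq 5$. For each $d \geq 2$ we also give counterexamples in which all the forms have degree $d$. We do not decide the conjecture for polytopes of dimension three or four.

\section{Preliminaries: Koszul homology, Uniform subspaces, Toric rings}

The field $\kk$ is algebraically closed and has characteristic zero. A property holds for {\it generic} (or {\it general}) data if it holds on a non-empty Zariski open set. Our results concern generic ranks of matrices defined over a finitely generated field, so we may assume $\kk = \mathbb{C}$ when we use monodromy.

Let $f = (f_1,\ldots,f_r)$ with $f_i \in R_{d_i}$ and $d_i \geq 1$. Some of the $f_i$ may be zero. We write $H_i(f)$ for the graded Koszul homology of $f$. Thus $H_0(f) = R/(f)$, and $H_1(f)$ is the module of syzygies of $f$ modulo the Koszul syzygies.

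\begin{definition}
The sequence $f$ is {\it tight in degree $a$} if $H_0(f)_a = 0$ or $H_1(f)_a = 0$.
\end{definition}

By semicontinuity, each of these two conditions is open in $f$. The next lemma is a standard reformulation of (\ref{formula}) (cf. \cite{Fr1,Pa}).

\begin{lemma} \label{tight}
Let $I = (f_1,\ldots,f_r)$.
\begin{enumerate}
\item[$(i)$] If $(f_1,\ldots,f_j)$ is tight in all degrees for every $j \leq r$, then (\ref{formula}) holds.
\item[$(ii)$] If (\ref{formula}) holds, then $f$ is tight in all degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $B_j = R/(f_1,\ldots,f_j)$, and let $K_j$ be the kernel of $f_j: B_{j-1}(-d_j) \to B_{j-1}$. There is an exact sequence
\begin{equation} \label{les}
H_1(f_1,\ldots,f_{j-1}) \longrightarrow H_1(f_1,\ldots,f_j) \longrightarrow K_j \longrightarrow 0.
\end{equation}

$(i)$ By (\ref{les}), multiplication by $f_j$ on $B_{j-1}$ is injective or surjective in each degree. If $B_j$ vanishes in one degree, it vanishes in all higher degrees. Hence $\HS_{B_j} = [(1-T^{d_j})\HS_{B_{j-1}}]$. Now use the identity $[(1-T^d)[F]] = [(1-T^d)F]$.

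$(ii)$ Suppose $H_1(f)_a \neq 0$. By (\ref{les}), some $(K_j)_a \neq 0$. Let $b \leq a$ be the least degree in which any $K_j$ is non-zero. Since $\HS_{B_j} = (1-T^{d_j})\HS_{B_{j-1}} + \HS_{K_j}$, the series $\HS_{R/I}$ and $\HS_R\prod(1-T^{d_i})$ differ in degree $b$. So (\ref{formula}) forces $(R/I)_b = 0$, and then $(R/I)_a = 0$.
\end{proof}

For $h = (h_1,\ldots,h_r)$ with $h_i \in R_{d_i}$, we define
\[
\mu_h : H_1(f)_a \longrightarrow H_0(f)_a, \qquad (u_1,\ldots,u_r) \longmapsto \sum u_ih_i.
\]

\begin{lemma} \label{deform}
If $\mu_h$ has maximal rank for some $f$ and $h$, then generic forms of degrees $d_1,\ldots,d_r$ are tight in degree $a$.
\end{lemma}

\begin{proof}
Let $\mathcal{O} = \kk[\epsilon]_{(\epsilon)}$. The degree $a$ part of the Koszul complex of $f + \epsilon h$ is a finite complex of free $\mathcal{O}$-modules. It is therefore a direct sum of shifted copies of $\mathcal{O}$ and of complexes $\epsilon^m: \mathcal{O} \to \mathcal{O}$ with $m \geq 0$. The map $\mu_h$ is the Bockstein map of its reduction modulo $\epsilon$. If $\mu_h$ is injective, there is no summand $\mathcal{O}$ in homological degree one. If $\mu_h$ is surjective, there is none in degree zero. So $f + \epsilon h$ is tight in degree $a$ for general $\epsilon$.
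\end{proof}

If $Z$ is a finite set, then $\kk^Z$ denotes the ring of functions $Z \to \kk$.

\begin{definition}
A subspace $W \subseteq \kk^Z$ is {\it uniform} if the restriction $W \to \kk^Y$ has maximal rank for every $Y \subseteq Z$.
\end{definition}

Our uniform subspaces all come from the uniform position principle of Harris \cite{Ha}, which we use in the following form.

\begin{lemma} \label{upp}
Let $U$ be a smooth irreducible variety, and consider a finite \'etale cover of $U$, with fibers $Z_u$, whose monodromy is the full symmetric group. If $W$ is a subbundle of the bundle with fibers $\kk^{Z_u}$, then $W_u$ is uniform for general $u$.
\end{lemma}

\begin{proof}
The pairs $(u,Y)$ with $Y \subseteq Z_u$ and $|Y| = \operatorname{rank} W$ form an irreducible finite cover of $U$. The map $W_u \to \kk^Y$ is bijective on a non-empty open subset of this cover, and the complement does not dominate $U$. So for general $u$ it is bijective for all such $Y$, which implies that $W_u$ is uniform.
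\end{proof}

Let $M \subseteq (\kk^Z)^m$ be a subspace. Its {\it leading spaces} are
\[
M_j := \{\tau_j ~|~ (\tau_1,\ldots,\tau_m) \in M,~ \tau_1 = \cdots = \tau_{j-1} = 0\} \subseteq \kk^Z,
\]
so $\dim M = \sum_j \dim M_j$. For $\psi \in (\kk^Z)^m$, we define $\lambda_{\psi}: M \to \kk^Z$ by $\lambda_{\psi}(\tau) = \sum_j \psi_j\tau_j$.

\begin{lemma} \label{triangular}
Suppose that the leading spaces $M_1,\ldots,M_m$ are uniform, and let $V_1,\ldots,V_m \subseteq \kk^Z$ be uniform subspaces. Let $0 \leq n_j \leq \dim M_j$ be integers such that $\sum n_j \leq |Z|$ and
\[
n_1 + \cdots + n_{j-1} < \dim V_j \quad \text{whenever } n_j > 0.
\]
Then there is a $\psi \in V_1 \times \cdots \times V_m$ with $\operatorname{rank} \lambda_{\psi} \geq \sum n_j$. In particular, if every $V_j = \kk^Z$, then some $\lambda_{\psi}$ has maximal rank.
\end{lemma}

\begin{proof}
Choose disjoint sets $Y_j \subseteq Z$ with $|Y_j| = n_j$. If $n_j = 0$, set $\psi_j = 0$. Otherwise, because $V_j$ is uniform, there is a $\psi_j \in V_j$ whose zero set is exactly $Y_1 \cup \cdots \cup Y_{j-1}$.

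Suppose $\tau \in M$ has $\tau_1 = \cdots = \tau_{j-1} = 0$. Then $\lambda_{\psi}(\tau)$ vanishes on $Y_1 \cup \cdots \cup Y_{j-1}$ and equals $\psi_j\tau_j$ on $Y_j$. Since $M_j \to \kk^{Y_j}$ is surjective, every function on $Y_j$ occurs in this way. It follows that $\lambda_{\psi}(M)$ maps onto $\kk^{Y_1 \cup \cdots \cup Y_m}$.
\end{proof}

Finally, let $P \subseteq \mathbb{R}^n$ be a lattice polytope of dimension $n$. The toric ring $\kk[P]$ has a basis in degree $a$ consisting of the monomials with exponent in $aP \cap \mathbb{Z}^n$. It is a CM domain of dimension $n+1$, and $P$ is {\it normal} if $\kk[P]$ is generated in degree one. Every polygon is normal, and by Pick's formula its ring has Hilbert series $(1+cT+gT^2)/(1-T)^3$, where $c+3$ is the number of lattice points and $g$ is the number of interior lattice points. At least three lattice points lie on the boundary, so $g \leq c$. We refer to \cite[Chapter 6]{BH} for background on toric rings.

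\section{Determinantal Sets of Points on a Surface}

In this section and the next, $R$ is a standard graded CM domain with
\begin{equation} \label{hyp}
\HS_R(T) = \frac{1+cT+gT^2}{(1-T)^3}, \qquad 0 \leq g \leq c.
\end{equation}
Then $S = \operatorname{Proj} R \subseteq \pr^{c+2}$ is an integral surface of degree $\delta = 1+c+g$. It may be singular. We fix degrees $1 \leq d_1 \leq \cdots \leq d_r$ with $r \geq 4$, and we construct an ideal of points on $S$ with generators in these degrees.

We first determine the shape of the Hilbert-Burch matrix. The function
\[
D(j) := j - \sum_{i=1}^r \max(j-d_i,0)
\]
is concave and eventually negative, with $D(0) = 0$ and $D(1) = 1$. Let $s$ be the largest integer with $D(s) > 0$, and set
\[
t := \#\{i ~|~ d_i \leq s\}, \quad \beta := D(s), \quad \alpha := -D(s+1), \quad \nu := D(1) + \cdots + D(s).
\]
Then $\beta \geq 1$ and $\alpha \geq 0$, and
\begin{equation} \label{degrees}
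\alpha + \beta = t-1, \qquad \alpha s + \beta(s+1) = d_1 + \cdots + d_t.
\end{equation}
Since $D$ increases by at most one at each step, it takes each of the values $1,\ldots,\beta$ on $\{1,\ldots,s\}$. Hence
\begin{equation} \label{nu}
\nu \geq \binom{\beta+1}{2}.
\end{equation}
Note also that $\beta \leq d_1$. We define $s_0,\ldots,s_{r-2}$ by
\[
s_j := \begin{cases}
s & \text{if } 1 \leq j \leq \alpha,\\
s+1 & \text{if } j = 0 \text{ or } \alpha < j \leq t-2,\\
d_{j+2} & \text{if } t-1 \leq j \leq r-2.
\end{cases}
\]
Thus $s_j \geq s+1$ for all $j > \alpha$.

Consider the affine space of $t \times (t-1)$ matrices $\Phi = (\Phi_{ij})$, with $1 \leq i \leq t$ and $0 \leq j \leq t-2$, such that $\Phi_{ij} \in R_{s_j - d_i}$. By (\ref{degrees}), the signed maximal minors $f_1,\ldots,f_t$ of $\Phi$ have degrees $d_1,\ldots,d_t$. Let $J$ be the ideal they generate, and set $A := R/J$ and $Z = Z_{\Phi} := \operatorname{Proj} A$. Write $\Phi'$ for the matrix obtained by deleting column $0$. Let $U$ be the open set of all $\Phi$ such that $\Phi'$ has rank $t-2$ at every point of $S$, and $Z$ is a finite reduced subscheme of the smooth locus of $S$.

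\begin{lemma} \label{points}
The set $U$ is non-empty, and the sets $Z_{\Phi}$ form a finite \'etale cover of $U$. For $\Phi \in U$, the ring $A$ is the coordinate ring of $Z$, and
\[
\HS_A(T) = \frac{(1+cT+gT^2)\big(D(1) + D(2)T + \cdots + D(s)T^{s-1}\big)}{1-T}.
\]
In particular, $|Z| = \delta\nu$, $\dim A_j = |Z|$ for $j \geq s+1$, $\dim A_s = |Z| - g\beta$, and $\dim A_j \geq c+1$ for $j \geq 1$.
\end{lemma}

\begin{proof}
All entries have non-negative degree, so the value of $\Phi'$ at a given point is arbitrary. The $t \times (t-2)$ matrices of rank less than $t-2$ have codimension three. Hence the $\Phi'$ which have full rank everywhere on $S$ form a non-empty open set $V$.

For $\Phi' \in V$, the cokernel of $\Phi'$ is a bundle of rank two on $S$, and $Z$ is the zero scheme of the section given by column $0$. So the pairs $(\Phi,p)$ with $\Phi' \in V$ and $p \in Z_{\Phi}$ form a vector bundle over $V \times S$, whose total space has the same dimension as the space of matrices. Each $Z_{\Phi}$ is non-empty, because $J$ has height at most two. A dimension count and generic smoothness now show that $U \neq \emptyset$.

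For $\Phi \in U$ the ideal $J$ has grade two. The Hilbert-Burch theorem \cite[Theorem 1.4.17]{BH} gives the resolution
\begin{equation} \label{hb}
0 \longrightarrow F = \bigoplus_{j=0}^{t-2} R(-s_j) \stackrel{\Phi}{\longrightarrow} E = \bigoplus_{i=1}^t R(-d_i) \longrightarrow R \longrightarrow A \longrightarrow 0.
\end{equation}
Thus $A$ is CM, so $J$ is the ideal of $Z$. The Hilbert series follows from (\ref{hb}) and (\ref{degrees}). Since the fibers $Z_{\Phi}$ are reduced and have constant length, the cover is \'etale.
\end{proof}

We will twice use some special members of $U$. Choose general linear forms $x,y,z \in R_1$, and let $\pi: S \to \pr^2$ be the finite flat map of degree $\delta$ which they define. Let $B \subsetneq \pr^2$ be the closed set over which $\pi$ is not \'etale. By Lemma \ref{points} for the ring $\kk[x,y,z]$, there is a matrix $\Phi_0$ over this ring which defines a set $X \subseteq \pr^2$ of $\nu$ points, with $\Phi_0'$ of full rank everywhere. We may translate $\Phi_0$ by any element of $\GL_3$. Whenever $X \cap B = \emptyset$, the matrix $\Phi_0$, regarded as a matrix over $R$, lies in $U$ and defines $\pi^{-1}(X)$.

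\begin{proposition} \label{monodromy}
If $c \geq 1$, then the monodromy of the cover in Lemma \ref{points} is the full symmetric group.
\end{proposition}

\begin{proof}
It is enough to show that the group is doubly transitive and contains a transposition.

The entries of column $0$ have positive degree, so their values at two distinct points are independent. Hence the triples $(\Phi,p,q)$ with $\Phi' \in V$ and $p \neq q$ in $Z_{\Phi}$ form a vector bundle over $V \times \{(p,q) \in S \times S ~|~ p \neq q\}$. This variety is irreducible, which gives double transitivity.

Let $L \subseteq \pr^2$ be the line $z = 0$. By Bertini's theorem, $\pi^{-1}(L)$ is an integral curve of degree $\delta \geq 2$, and it is mapped to $L$ by a general pencil of hyperplanes. Some member of this pencil is simply tangent to the curve at one smooth point and is transverse to it elsewhere (see \cite[Chapter III, \S 1]{ACGH}). So $L \not\subseteq B$, and there is a point $b \in L$ such that a small loop in $L$ around $b$ induces a transposition on the fiber of $\pi$.

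Write $X = \{p_1,\ldots,p_{\nu}\}$. Since $\GL_3$ is doubly transitive on $\pr^2$, we can translate $X$ so that $p_1 = b$ and $p_i \notin B$ for $i \geq 2$. Now apply a small loop of further translations which carries $p_1$ once around $b$ in $L$. This gives a loop in $U$. It induces a transposition on $\pi^{-1}(p_1)$ and the identity on the other fibers.
\end{proof}

Forms of degree $s$ do not restrict to arbitrary functions on $Z$ when $g > 0$. The next lemma will let us work around this.

\begin{lemma} \label{partition}
Suppose $c \geq 1$ and $\beta \geq 2$. Let $U'$ be the variety of triples $(\Phi,Z',\varphi)$, where $\Phi \in U$, where $Z' \subseteq Z_{\Phi}$ consists of $\delta(\nu-\beta)$ points imposing independent conditions on $R_s$, and where $\varphi_1,\ldots,\varphi_{2\beta} \in R_s$ vanish on $Z'$. Then
\begin{enumerate}
\item[$(i)$] $U'$ is non-empty, smooth, and irreducible, it dominates $U$, and its cover with fibers $Z'$ has full symmetric monodromy.
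\item[$(ii)$] At a general point of $U'$, the set $Z \setminus Z'$ imposes independent conditions on $\varphi_1R_1 + \cdots + \varphi_{2\beta}R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $U'$ is a vector bundle over an open subset of the cover of $U$ formed by the pairs $(\Phi,Z')$. So $(i)$ follows from Proposition \ref{monodromy} once we know that $U' \neq \emptyset$. The condition in $(ii)$ is open. It therefore suffices to find one triple in $U'$ which satisfies it.

For general $p \in \pr^2$, the fiber $\Gamma_p = \pi^{-1}(p)$ consists of $\delta$ points in linearly general position in $\pr^c$ \cite[Chapter III, \S 1]{ACGH}. Its Hilbert series is $(1+cT+gT^2)/(1-T)$, so it imposes independent conditions on $R_2$. Split $\Gamma_p$ into a set of $g$ points and a set of $c+1$ points. Because $g \leq c$, there is a linear form $\ell_p$ whose zeros in $\Gamma_p$ are exactly the first set. Let $\ell'_p$ be a linear form with no zero in $\Gamma_p$. Each of the two sets imposes independent conditions on $R_1$, and hence $\Gamma_p$ imposes independent conditions on $\ell_pR_1 + \ell'_pR_1$.

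Take $\Phi = \Phi_0$, translated so that every point of $X$ is general in this sense. By Lemma \ref{points}, the Hilbert function of $X$ is $\nu - \beta$ in degree $s-2$ and $\nu$ in degree $s-1$. Choose $X' \subseteq X$ with $\nu - \beta$ points imposing independent conditions in degree $s-2$, and set $Z' = \pi^{-1}(X')$. Then $Z'$ imposes independent conditions on $\kk[x,y,z]_{s-2}\cdot R_2 \subseteq R_s$.

For each of the $\beta$ points $p \in X \setminus X'$, choose $q_p \in \kk[x,y,z]_{s-1}$ which vanishes on $X \setminus \{p\}$ but not at $p$. The $2\beta$ forms $q_p\ell_p$ and $q_p\ell'_p$ have the required properties.
\end{proof}

We now describe the maps $\mu_h$ for the sequence $f = (f_1,\ldots,f_t,0,\ldots,0)$ of length $r$. Fix a non-zero linear form. After shrinking $U$, we may assume that it has no zero on $Z$, and we dehomogenize with respect to it. In this way
\[
A_0 \subseteq A_1 \subseteq \cdots \subseteq A_{s+1} = A_{s+2} = \cdots = \kk^Z.
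\]
For $p \in Z$, both $\Phi(p)$ and $\Phi'(p)$ have rank $t-2$. So the kernel of $\Phi(p)$ is spanned by a unique vector $(1,\kappa_1(p),\ldots,\kappa_{t-2}(p))$. This defines functions $\kappa_j \in \kk^Z$, and we set $\kappa_j = 0$ for $t-1 \leq j \leq r-2$. For a fixed degree $a$, let
\begin{equation} \label{defM}
M := \left\{ (\sigma_j - \kappa_j\sigma_0)_{j=1}^{r-2} ~\middle|~ \sigma_j \in A_{a-s_j} \text{ for } 0 \leq j \leq r-2 \right\} \subseteq (\kk^Z)^{r-2}.
\end{equation}

\begin{proposition} \label{model}
There is an isomorphism $H_1(f)_a \cong M$ with the following property. For every $\psi \in A_{s_1} \times \cdots \times A_{s_{r-2}}$ there is an $h$ such that $\mu_h: H_1(f)_a \to A_a \subseteq \kk^Z$ is identified with $\lambda_{\psi}$.
\end{proposition}

\begin{proof}
We have $H_1(f) = H \oplus \bigoplus_{i > t} A(-d_i)$, where $H = H_1(f_1,\ldots,f_t)$. On the summand $A(-d_i)$ the map $\mu_h$ is multiplication by $h_i$. These summands account for the coordinates $j \geq t-1$, so it remains to treat $H$.

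{\it Claim.} The module $H$ has no non-zero submodule of finite length.

{\it Proof of the Claim.} This is contained in \cite{AH}, but the argument is short. Let $C$ be the kernel of the Koszul map $\bigwedge^2 E \to E$. It contains the free module $\bigwedge^2 F$, and the two agree away from $V(J)$. Since $J$ has grade two, $\operatorname{Ext}^1_R(C/\bigwedge^2F,\bigwedge^2F) = 0$. So $C/\bigwedge^2F$ is a summand of the torsion-free module $C$, and it must be zero. We obtain a free resolution
\[
0 \longrightarrow {\textstyle\bigwedge^2} F \longrightarrow {\textstyle\bigwedge^2} E \longrightarrow F \longrightarrow H \longrightarrow 0.
\]
Because $R$ has depth three, the claim follows. \hfill$\Box$

By the claim, an element of $H_a$ is determined by its germs at the points of $Z$. At $p \in Z$ the forms $f_1,\ldots,f_t$ generate the maximal ideal of a regular local ring of dimension two, so the stalk of $H$ is a vector space of dimension $t-2$. This stalk is a quotient of the fiber $\kk^{t-1}$ of $F$. The map $\Phi(p)$ factors through it, because Koszul syzygies vanish at $p$. Hence the stalk is $\kk^{t-1}/\ker \Phi(p)$. Sending $\sigma \in F_a$ to $(\sigma_j - \kappa_j\sigma_0)_{j \geq 1}$ therefore gives the required isomorphism.

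Given $\psi$, set $\psi_0 := -\sum_{j=1}^{t-2} \kappa_j\psi_j$. This function belongs to $\kk^Z = A_{s_0}$. Lift $(\psi_0,\ldots,\psi_{t-2})$ to an element of degree zero of $F^*$. Its class in $\operatorname{Ext}^2_R(A,R) = \operatorname{coker}\Phi^*$ vanishes at each $p \in Z$, because this module is killed by $J$ and $(\psi_0(p),\ldots,\psi_{t-2}(p))$ annihilates $\ker\Phi(p)$. The dual of (\ref{hb}) is a free resolution of $\operatorname{Ext}^2_R(A,R)$ of length two, so this module also has positive depth. The class is therefore zero. Thus there are $h_i \in R_{d_i}$ with $\psi_j = \sum_i h_i\Phi_{ij}$ on $Z$ for $0 \leq j \leq t-2$. For $\sigma \in F_a$ we then have
\[
\mu_h(\Phi\sigma) = \sum_{j=0}^{t-2} \psi_j\sigma_j = \sum_{j=1}^{t-2} \psi_j(\sigma_j - \kappa_j\sigma_0). \qedhere
\]
\end{proof}

\section{The Hilbert Functions of Generic Forms on a Surface}

We keep the notation of Section 3. By Proposition \ref{model}, what remains is a question about functions on the finite set $Z$.

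\begin{proposition} \label{maxrank}
Suppose $c \geq 1$, and fix a degree $a$. For general $\Phi$ there is a $\psi \in A_{s_1} \times \cdots \times A_{s_{r-2}}$ such that $\lambda_{\psi}: M \to A_a$ has maximal rank.
\end{proposition}

\begin{proof}
If $a < s$, then $M = 0$. If $a = s$, then $M = \kk^{\alpha}$, and $\lambda_{\psi}$ sends its basis to the arbitrary elements $\psi_1,\ldots,\psi_{\alpha}$ of $A_s$. So we assume $a \geq s+1$, in which case $A_a = \kk^Z$.

Over a dense open subset of $U$, the spaces $A_{s_j}$, the spaces $A_1 + \kk\kappa_j$, and the leading spaces $M_j$ form vector bundles. By Lemma \ref{upp} and Proposition \ref{monodromy}, they are all uniform for general $\Phi$. Set $m_j := \dim M_j$. From (\ref{defM}) we see that $M_j \supseteq A_{a-s_j}$.

Choose integers $0 \leq n_j \leq m_j$ with sum $\min(\dim M,|Z|)$, by taking $n_{r-2}$ as large as possible, then $n_{r-3}$, and so on. We apply Lemma \ref{triangular} with $V_j = A_{s_j}$. Its hypothesis is automatic for $j > \alpha$, since then $V_j = \kk^Z$. So we are done if $\alpha = 0$. If $\alpha \geq 1$, we only need $n_1 + \cdots + n_{\alpha-1} < \dim A_s = |Z| - g\beta$. By our choice of the $n_j$, this holds if
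\begin{equation} \label{either}
\sum_{j \geq \alpha} m_j > g\beta \qquad \text{or} \qquad \sum_{j < \alpha} m_j < |Z| - g\beta.
\end{equation}
If $a \geq s+2$, then each of the $\beta$ indices $j = \alpha,\ldots,t-2$ has $a - s_j \geq 1$, and hence $m_j \geq c+1 > g$. So the first inequality of (\ref{either}) holds.

We are left with the case that $a = s+1$, $\alpha \geq 1$, and both inequalities fail. Set $N := \dim A_1$.

{\it Claim.} In this case $\beta \geq 2$, $\alpha \geq 2\beta$, and $\delta(\nu-\beta) \geq N+1$.

{\it Proof of the Claim.} We have $m_{\alpha} \geq N$, and $m_j \geq 1$ for $\alpha < j \leq t-2$. So the failure of the first inequality gives $N + \beta - 1 \leq g\beta$. Since $N > g$, we get $\beta \geq 2$. Then $d_1 \geq 2$, so $N = c+3 \geq g+3$ and $\delta = N+g-2$. It follows that $(g-1)(\beta-1) \geq 3$. Thus either $\beta = 2$ and $g \geq 4$, or $\beta \geq 3$ and $g \geq 2$. In both cases (\ref{nu}) gives $\delta(\nu-\beta) \geq \delta\binom{\beta}{2} \geq N+1$.

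The sum $\sum_{j<\alpha} m_j$ is the dimension of the projection of $M$ to its first $\alpha-1$ coordinates. By (\ref{defM}), it is at most $(\alpha-1)N+1$. So the failure of the second inequality gives $(\alpha-1)N \geq \delta\nu - g\beta - 1$. Using $\nu \geq 2\beta - 1 + \binom{\beta-1}{2}$, which is (\ref{nu}), we find
\begin{align*}
(\alpha - 2\beta + 1)N &\geq N + (2\beta-1)(g-2) - g\beta - 1 + \delta\binom{\beta-1}{2}\\
&\geq (g-4)\beta + 4 + \delta\binom{\beta-1}{2}.
\end{align*}
The last expression is positive if $\beta = 2$ and $g \geq 4$. If $\beta \geq 3$ and $g \geq 2$, then $\delta \geq 5$, and it is at least $-2(\beta-2) + 5(\beta-2) > 0$. Hence $\alpha \geq 2\beta$. \hfill$\Box$

Let $(\Phi,Z',\varphi)$ be a general point of the variety $U'$ of Lemma \ref{partition}, and set $Z'' = Z \setminus Z'$. Since $\alpha \geq 2\beta$, we can regard $\varphi = (\varphi_1,\ldots,\varphi_{2\beta},0,\ldots,0)$ as an element of $\prod A_{s_j}$. The space $M$ contains $A_1^{\alpha} \times 0$. So by Lemma \ref{partition}, the image of $\lambda_{\varphi}$ is the space of all functions which vanish on $Z'$. Its kernel $M'$ has dimension $\dim M - |Z''|$.

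The $j$th coordinate of an element of $M$ lies in $A_1 + \kk\kappa_j$. This space is uniform, and its dimension is at most $N+1 \leq |Z'|$. So restriction embeds $M'$ in $(\kk^{Z'})^{r-2}$. By Lemma \ref{upp}, now applied over a dense open subset of $U'$, the leading spaces of $M'$ are uniform subspaces of $\kk^{Z'}$. Each $A_{s_j}$ maps onto $\kk^{Z'}$. The last statement of Lemma \ref{triangular} therefore gives a $\psi \in \prod A_{s_j}$ such that $\lambda_{\psi}$, followed by restriction to $Z'$, has rank $\min(\dim M',|Z'|)$ on $M'$.

Now consider $\lambda_{\varphi + \epsilon\psi}$, and divide its values on $Z'$ by $\epsilon$. At $\epsilon = 0$ this becomes the map
\[
M \longrightarrow \kk^{Z'} \oplus \kk^{Z''}, \qquad \tau \longmapsto \big(\lambda_{\psi}(\tau)|_{Z'},~ \lambda_{\varphi}(\tau)|_{Z''}\big).
\]
Its rank is $|Z''| + \min(\dim M',|Z'|) = \min(\dim M,|Z|)$. So $\lambda_{\varphi+\epsilon\psi}$ has maximal rank for general $\epsilon$.
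\end{proof}

We can now prove our main theorem.

\begin{theorem} \label{main}
Let $R$ be a standard graded CM domain over $\kk$ with Hilbert series $(1+cT+gT^2)/(1-T)^3$, where $g \leq c$. Let $f_1,\ldots,f_r \in R$ be generic forms of any positive degrees $d_1,\ldots,d_r$. Then
\[
\HS_{R/(f_1,\ldots,f_r)}(T) = \left[\frac{(1+cT+gT^2)\prod_{i=1}^r(1-T^{d_i})}{(1-T)^3}\right].
\]
\end{theorem}

\begin{proof}
If $c = 0$, then $R = \kk[x,y,z]$ and this is Anick's theorem \cite{An}. So suppose $c \geq 1$.

Three or fewer generic forms are a regular sequence, and so they are tight in all degrees. For four or more generic forms, tightness in any given degree follows from Propositions \ref{model} and \ref{maxrank} and Lemma \ref{deform}. Only finitely many degrees need to be considered, because the quotient by the first three forms vanishes in degrees $a \geq d_1+d_2+d_3$. Hence there is a non-empty open set on which every $(f_1,\ldots,f_j)$ is tight in all degrees. Now apply Lemma \ref{tight} $(i)$.
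\end{proof}

The toric ring of a polygon satisfies (\ref{hyp}), so we obtain the two-dimensional case of the conjecture of \cite{FSS}.

\begin{corollary} \label{polygons}
Let $P$ be any lattice polygon. Then (\ref{formula}) holds for any number of generic forms of any positive degrees in $\kk[P]$.
\end{corollary}

The theorem also applies to some complete intersections, and this gives cases of Fr\"oberg's original conjecture.

\begin{corollary}
Formula (\ref{formula}) holds for generic forms in four variables if one of the degrees is at most three, and in five variables if two of the degrees are equal to two.
\end{corollary}

\begin{proof}
The quotient by the forms singled out in the statement is a CM domain of dimension three. Its $h$-vector is $(1)$, $(1,1)$, $(1,1,1)$, or $(1,2,1)$. Apply Theorem \ref{main} to the remaining forms.
\end{proof}

\begin{remark}
The idea of reaching generic forms by deforming the generators of a one-dimensional ideal goes back to Anick \cite{An}. The choice of forms vanishing on successive groups of points in Lemmas \ref{triangular} and \ref{partition} is modeled on Castelnuovo's bound for the Hilbert function of points in general position (see \cite[Chapter III]{ACGH}).
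\end{remark}

\begin{remark}
If $P = [0,u] \times [0,v]$, then Corollary \ref{polygons} computes, in each bidegree $(au,av)$, the Hilbert function of generic forms of bidegrees $(d_iu,d_iv)$ on $\pr^1 \times \pr^1$. The conjectures of \cite{BDS,Fr2,FL} also concern the other bidegrees, which we do not treat here.
\end{remark}

\section{Generic Forms on Toric Varieties of Higher Dimension}

In this section we show that Corollary \ref{polygons} does not extend to all normal polytopes. The reason is that a facet of $P$ can contain very few lattice points. Generic forms then become linearly dependent on the corresponding divisor, and two combinations of them acquire a common factor. This produces a syzygy which is not a Koszul syzygy.

For integers $n,e \geq 2$, set
\[
P(n,e) := \{u \in \mathbb{R}^n_{\geq 0} ~|~ 1 \leq u_1 + \cdots + u_n \leq e\}.
\]
A vector in $\mathbb{N}^n$ whose coordinate sum lies between $a$ and $ea$ is a sum of $a$ vectors in $\mathbb{N}^n$ whose coordinate sums lie between $1$ and $e$. So $P(n,e)$ is normal. Its toric variety is the blow-up of $\pr^n$ at $o = [1:0:\cdots:0]$. If $Q = \kk[x_0,\ldots,x_n]$ and $\p = (x_1,\ldots,x_n)$, then $R = \kk[P(n,e)]$ has graded pieces
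\[
R_a = Q_{ea} \cap \p^a, \qquad \dim R_a = \binom{n+ea}{n} - \binom{n+a-1}{n}.
\]

Fix $d \geq 1$, and set $r := \binom{n+d-1}{d} + 2$. Let $\Lambda \subseteq R_d^r$ be the linear space of all $f$ with $f_{r-1},f_r \in \p^{d+1}$.

\begin{lemma} \label{extra}
Suppose that $x_0^ef_r \notin \sum_{j \neq r-1} R_1f_j$ for general $f \in \Lambda$. Then $H_1(f)_{2d+1} \neq 0$ for every $f \in R_d^r$.
\end{lemma}

\begin{proof}
For $f \in \Lambda$, both $x_0^ef_{r-1}$ and $x_0^ef_r$ belong to $R_{d+1}$. So
\[
(0,\ldots,0,~x_0^ef_r,~-x_0^ef_{r-1})
\]
is a syzygy of $f$ over $R$, of degree $2d+1$. If it were a combination of Koszul syzygies, then its entry $x_0^ef_r$ would lie in $\sum_{j \neq r-1}R_1f_j$. Hence $H_1(f)_{2d+1} \neq 0$ for general $f \in \Lambda$, and by semicontinuity for all $f \in \Lambda$. Finally, $R_d \cap \p^{d+1}$ has codimension $r-2$ in $R_d$. So every $f \in R_d^r$ can be moved into $\Lambda$ by an element of $\GL_r$, and this does not change the Koszul homology.
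\end{proof}

\begin{theorem} \label{false}
Formula (\ref{formula}) fails for generic forms in $\kk[P]$ in the following cases:
\begin{enumerate}
\item[$(i)$] for $P = P(5,6)$ and seven linear forms;
\item[$(ii)$] for some normal polytope $P$ of any given dimension $n \geq 5$ and $n+2$ linear forms;
\item[$(iii)$] for $P = P(n,2d+3)$ and $\binom{n+d-1}{d}+2$ forms of degree $d$, where $d \geq 2$ is arbitrary and $n \gg d$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Here $d = 1$ and $r = 7$. We check the hypothesis of Lemma \ref{extra}. For general $f \in \Lambda$, the sextics $f_1,\ldots,f_5$ meet in $6^5$ distinct points of $\pr^5$. One of these is $o$, and $f_7$ vanishes at none of the others. Suppose that $(x_0^6 - w)f_7 \in (f_1,\ldots,f_5)Q$ for some $w \in R_1$. Then the sextic $x_0^6 - w$ vanishes at all of these points except $o$, where it is non-zero because $w \in \p$. This contradicts the Cayley-Bacharach theorem \cite{EGH}, by which a form of degree at most $5\cdot 6 - 6$ that vanishes at all but one of the points vanishes at all of them. So $H_1(f)_3 \neq 0$ for every $f \in R_1^7$.

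From the formula for $\dim R_a$, the $h$-vector of $R$ is
\[
(1,~455,~3431,~3431,~456,~1).
\]
So (\ref{formula}) predicts the Hilbert series $1 + 454T + 2976T^2$. Now let $f \in R_1^7$ be generic. Then $f_1,\ldots,f_6$ is a regular sequence, and its quotient has dimension $3431$ in each of the degrees $2$ and $3$. By (\ref{les}), multiplication by $f_7$ between these two degrees has a non-zero kernel. It is therefore not surjective, and $(R/(f))_3 \neq 0$.

$(ii)$ The toric ring of the lattice pyramid over $P$ is the polynomial ring $\kk[P][y]$, and one more generic linear form eliminates $y$. This changes neither side of (\ref{formula}). So we take $n-5$ successive pyramids over $P(5,6)$.

$(iii)$ Set $e = 2d+3$. A subset of $\{1,\ldots,n\}$ of size $e$ shares $d+2$ or more elements with $O(n^{e-d-2})$ other such subsets. Since $r = O(n^d)$, for large $n$ we can choose, one at a time, subsets $Y_1,\ldots,Y_r$ of size $e$ such that any two share at most $d+1$ elements.

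The monomials $f_j = \prod_{i \in Y_j} x_i^d$ give a point of $\Lambda$. The least common multiple of any two of them has degree at least $ed + d(d+2) > ed + e$. So they have no non-zero syzygy with coefficients in $Q_e$, and the same is then true for general $f \in \Lambda$. Since $x_0^e \notin R_1$, the hypothesis of Lemma \ref{extra} holds. Thus $H_1(f)_{2d+1} \neq 0$ for every $f \in R_d^r$.

On the other hand, $\dim R_a$ is a polynomial in $n$ of degree $ea$. Because $ed > d$, we have $\dim R_{2d+1} > r\dim R_{d+1}$ for large $n$. So $H_0(f)_{2d+1} \neq 0$ as well, and (\ref{formula}) fails by Lemma \ref{tight} $(ii)$.
\end{proof}

\begin{remark}
For $n+2$ linear forms on a polytope of dimension $n$, formula (\ref{formula}) says that a general artinian reduction of $\kk[P]$ has the weak Lefschetz property. It would therefore fail for any normal polytope whose $h$-vector is not unimodal. The failure in Theorem \ref{false} $(i)$ is not of this kind: the toric variety is smooth and the $h$-vector is unimodal. Corollary \ref{polygons} and Theorem \ref{false} leave only the dimensions three and four undecided. The standard simplices of these dimensions correspond to Fr\"oberg's conjecture in four and five variables.
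\end{remark}

\begin{thebibliography}{99}

\bibitem{An} D. Anick, Thin algebras of embedding dimension three. J. Algebra {\bf 100} (1986), 235--259.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of Algebraic Curves, Vol. I}. Springer, New York, 1985.

\bibitem{AH} L. Avramov, J. Herzog, The Koszul algebra of a codimension 2 embedding. Math. Z. {\bf 175} (1980), 249--260.

\bibitem{BDL} M. Boij, E. Dannetun, S. Lundqvist, Independence of generic forms and the Fr\"oberg conjecture. arXiv:2605.03872.

\bibitem{BDS} N. Botbol, A. Dickenstein, H. Schenck, The simplest minimal free resolutions in $\pr^1 \times \pr^1$. arXiv:2011.02974.

\bibitem{BH} W. Bruns, J. Herzog, {\it Cohen-Macaulay Rings}, revised edition. Cambridge University Press, 1998.

\bibitem{EGH} D. Eisenbud, M. Green, J. Harris, Cayley-Bacharach theorems and conjectures. Bull. Amer. Math. Soc. {\bf 33} (1996), 295--324.

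\bibitem{FSS} J.-C. Faug\`ere, P.-J. Spaenlehauer, J. Svartz, Sparse Gr\"obner bases: the unmixed case. Proceedings of ISSAC 2014, ACM, 178--185.

\bibitem{Fr1} R. Fr\"oberg, An inequality for Hilbert series of graded algebras. Math. Scand. {\bf 56} (1985), 117--144.

\bibitem{Fr2} R. Fr\"oberg, Hilbert series of generic ideals in products of projective spaces. arXiv:2102.11516.

\bibitem{FL} R. Fr\"oberg, S. Lundqvist, Extremal Hilbert series. arXiv:1711.01232.

\bibitem{Ha} J. Harris, The genus of space curves. Math. Ann. {\bf 249} (1980), 191--204.

\bibitem{HL} M. Hochster, D. Laksov, The linear syzygies of generic forms. Comm. Algebra {\bf 15} (1987), 227--239.

\bibitem{Pa} K. Pardue, Generic sequences of polynomials. J. Algebra {\bf 324} (2010), 579--590.

\bibitem{St} R. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property. SIAM J. Algebraic Discrete Methods {\bf 1} (1980), 168--184.

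\bibitem{Wa} Q. Wang, Fr\"oberg's conjecture for products of linear forms: split powers and inherited syzygies. arXiv:2608.24797.

\end{thebibliography}

\end{document}
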